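\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cbar}{\overline{\mathcal{C}}}
\newcommand{\Csm}{\mathcal{C}^{\mathrm{sm}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
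\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sProj}{\mathscr{P}roj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cha}{char}

\begin{document}

\title[Conic algebras and stable curves of genus two]
{Conic algebras and the integral Chow ring\\ of the stack of stable curves of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Larson and of Di Lorenzo--Vistoli on the integral Chow ring of $\Mbar$, including the description of $\Mbar$ by polarized twisted conics. It rests on the equation $x_0x_1=ay$ and on elementary computations with Chern classes. We also show that in characteristic $5$ the known presentation lacks one relation, which we determine.
\end{abstract}
\maketitle

\section*{Introduction}

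The usual way to compute the integral Chow ring of a moduli stack, going back to \cite{EG,Vis}, is to write the stack as the quotient of an open subset of a representation and to excise the complement. The stack $\Mbar$ of stable curves of genus two has required more elaborate methods. Set
\begin{gather*}
A=\ZZ[\lambda_1,\lambda_2,\delta_1],\\
I=(2\delta_1^2+2\lambda_1\delta_1,\ \delta_1^3+\delta_1^2\lambda_1,\ 24\lambda_1^2-48\lambda_2,\ 20\lambda_1\lambda_2-4\delta_1\lambda_2).
\end{gather*}
The presentation $\CH^*(\Mbar)=A/I$ is due to E.~Larson \cite{Lar}. Here the $\lambda_i$ are the Chern classes of the Hodge bundle, and $\delta_1$ is the class of the divisor $\Delta_1$ of curves with a separating node. Larson's proof uses higher Chow groups and a test family of bielliptic curves.

Di Lorenzo and Vistoli \cite{DLV} gave a second proof, by embedding $\Mbar$ in a vector bundle over the stack $\cP$ of polarized twisted conics. Their study of $\cP$ involves Grothendieck's existence theorem, Artin approximation, ghost automorphisms and the deformation theory of nodes. To find the relations they combine the localization formula, Mumford's relations \cite{Mum}, the integral Grothendieck--Riemann--Roch theorem of Pappas \cite{Pap} and specialization from characteristic zero.

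We prove their main theorem with none of these tools. Two observations take their place.
\begin{enumerate}
\item The section ring of a polarized twisted conic is locally given by the single equation $x_0x_1=ay$. All the geometry we need can be read off from it. In particular $\cP$ is, after all, the quotient of an open subset of a representation.
\item The relations coming from triple branch points are divisible by $2$, and they lie in a ring whose torsion is killed by $2$. Such classes can be computed modulo torsion, and for this it is enough to look at one conic, $x_0x_1=0$, with its torus action.
\end{enumerate}

\begin{mainthm}
Let $k$ be a field with $\cha k\neq2,3$.
\begin{enumerate}[\upshape(a)]
\item The stack $\cP$ of polarized twisted conics is a smooth quotient stack, and
\[\CH^*(\cP)\simeq\ZZ[\lambda_1,\lambda_2,\delta_1,\eta]/(2\eta,\ \eta(\lambda_1\delta_1+\eta)).\]
\item We have $\Mbar\simeq\cV\smallsetminus(\cD^3\cup\cZ)$, for a vector bundle $\cV$ over $\cP$ and closed substacks $\cD^3,\cZ\subset\cV$.
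\item The classes supported on $\cZ$ form the ideal $I_\cZ=([\cZ],\delta_1\eta)$. If $\cha k\ne5$, then for a certain cycle $\zeta$ and closed substack $\cD^{3,3}$ we have
\[\CH^*(\Mbar)\simeq\CH^*(\cV)/(I_\cZ,[\cD^3],\zeta,[\cD^{3,3}]),\]
and the last generator is redundant.
\item If $\cha k\neq5$, then $\CH^*(\Mbar)\simeq A/I$. If $\cha k=5$, then
\[\CH^*(\Mbar)\simeq A/(I,\ 48\lambda_2^2),\]
and this ring is not isomorphic to $A/I$.
\end{enumerate}
\end{mainthm}

This differs from the Main Theorem of \cite{DLV} in two places, and both changes are forced. First, \cite{Lar} and \cite{DLV} assert the presentation $A/I$ in characteristic $5$ as well. There it is false, because $A/I$ has $5$-torsion and $\CH^*(\Mbar)$ has none (Theorem~\ref{thm:five}). Second, the introduction of \cite{DLV} has $[\cZ]$ in place of $I_\cZ$. This has to be read as $I_\cZ$, as it is in \cite[Proposition 4.3 and Corollary 4.7]{DLV}; see Remark~\ref{rmk:Z}.

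\subsection*{Relation with earlier work}
The stacks in the Main Theorem come from \cite{DLV}. So do two ideas that we keep: restricting injectively to the divisor of singular conics, and treating $\cD^{3,3}$ by playing the primes $2$ and $3$ against each other. No result of \cite{DLV} is assumed.

Describing a genus two fibration through its canonical algebra, starting from the map from the symmetric square of the Hodge bundle to the bicanonical bundle, is the method of Catanese and Pignatelli \cite{CP}, who build on work of Horikawa, Xiao and Mendes Lopes. Sections \ref{sec:conics} and \ref{sec:curves} adapt it to stacks. The computation in Proposition~\ref{prop:P1} follows \cite[\S5]{Lar}, and lifting cycles by factoring a binary form goes back to \cite{Vis}. Cela and Landi \cite[Introduction]{CL}, using an example of Tarini, point out that inseparable sextics obstruct this lifting in characteristic $5$. We have not found in the literature that the presentation itself fails, nor the corrected ring.

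\subsection*{Outline of the paper}
Section~\ref{sec:conics} gives the quotient presentation of $\cP$. Section~\ref{sec:curves} proves (b), and Section~\ref{sec:chowP} proves (a). In Section~\ref{sec:relations} we find out which cycles produce relations. In Section~\ref{sec:final} we compute them and deduce (c) and (d).

\subsection*{Notation and assumptions}
Throughout, $\cha k\ne2,3$. The bundle $\PP(E)$ parametrizes lines in $E$. A triple zero is a zero of order at least three.

Chow groups are those of \cite{EG}. We use only their formal properties \cite{Ful}: excision, the projective bundle and self-intersection formulas, base change for pushforward along flat projective maps, and homotopy invariance. The last one holds also for affine bundles, that is, torsors under vector bundles, since these are complements of hyperplane subbundles in projective bundles.

For a graded algebra $R$ over a scheme $S$ we put $\sProj R=[(\Spec R\smallsetminus V(R_+))/\Gm]$. Suppose that $R$ is presented by vector bundles $E_d$ of generators of degree $d$ and $G_e$ of relations of degree $e$, as a relative complete intersection of dimension two. Then for $\pi\colon X=\sProj R\to S$ there are canonical isomorphisms
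\begin{equation}\label{eq:ci}
\pi_*\cO(n)\simeq R_n,\qquad
\omega_{X/S}\simeq\bigotimes_d\det\bigl(E_d(-d)\bigr)\otimes\bigotimes_e\det\bigl(G_e(-e)\bigr)^{-1}.
\end{equation}
The first holds because the fibers of $R$ have depth two. The second is the Euler sequence together with adjunction.

\section{The stack of conic algebras}\label{sec:conics}

In this Section we identify polarized twisted conics with their section rings, and these with certain $3\times3$ matrices (Proposition~\ref{prop:equiv}).

\subsection{Three descriptions of a conic}

\begin{df}[\cite{DLV}]
A \emph{polarized twisted conic} is a twisted curve $C\to S$, in the sense of \cite{AOV}, with a line bundle $L$, such that each geometric fiber is of one of two kinds: either $(\PP^1,\cO(1))$, or two lines meeting at a stacky node of index $2$, with $L$ of degree $1/2$ on each line. These objects form the stack $\cP$.
\end{df}

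\begin{df}
A \emph{conic algebra} is a graded $\cO_S$-algebra which is \'etale locally of the form
\[R(a)=\cO_S[x_0,x_1,y]/(x_0x_1-ay),\qquad a\in\cO_S,\quad\deg x_i=1,\quad\deg y=2.\]
An \emph{admissible triple} $(\Lambda,E,\phi)$ consists of vector bundles $\Lambda$ and $E$ of ranks $2$ and $3$, and a map $\phi\colon\Sym^2\Lambda\to E$ whose kernel at each geometric point contains no nonzero square.
\end{df}

\begin{prop}\label{prop:equiv}
The stacks of polarized twisted conics, of conic algebras and of admissible triples are equivalent. Hence $\cP\simeq[U/\GL_2\times\GL_3]$, with $U$ open in $\Hom(\Sym^2k^2,k^3)$.
\end{prop}

\begin{proof}
A conic algebra $R$ gives the triple $\Lambda=R_1$, $E=R_2$, with $\phi$ the multiplication. For $R(a)$ we get $\phi=\mathrm{diag}(1,a,1)$ in the bases $x_0^2,x_0x_1,x_1^2$ and $x_0^2,y,x_1^2$. So the triple is admissible, and
\begin{equation}\label{eq:R}
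R=\Sym(\Lambda\oplus E)/(s-\phi(s):s\in\Sym^2\Lambda).
\end{equation}
Conversely, start from an admissible triple and define $R$ by \eqref{eq:R}. Every pencil of binary quadrics contains a square, so $\phi$ has rank at least $2$ everywhere. Locally we may thus choose a section $y$ of $E$ such that $\Sym^2\Lambda\oplus\cO_Sy\to E$ is surjective. If $q-ay$ generates the kernel, then
\begin{equation}\label{eq:q}
R=\cO_S[x_0,x_1,y]/(q(x_0,x_1)-ay).
\end{equation}
Where $a$ is invertible, a translation of $y$ turns $q$ into $x_0x_1$. At a point where $a$ vanishes, $q$ spans $\ker\phi$; so it is nondegenerate, and \'etale locally equal to $x_0x_1$. Hence $R$ is a conic algebra.

The stack $\sProj R(a)$ is covered by the two affine lines $x_i\neq0$ and by the chart $y\ne0$, which is $[\{x_0x_1=a\}/\mu_2]$. With $L=\cO(1)$ it is a polarized twisted conic, and its section ring is $R(a)$ by \eqref{eq:ci}.

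Over an algebraically closed field every polarized twisted conic arises in this way. Indeed, a singular one consists of two weighted projective lines of weights $(1,2)$ glued along $\cB\mu_2$. The degree forces $L=\cO(1)$ on each of them, and the gluing scalar is absorbed by rescaling $L$ on one side. Moreover $H^1(L^n)=0$ for $n\geq0$, as for any curve of degree $2$ in the weighted plane of weights $(1,1,2)$.

Now take any object $(\pi\colon C\to S,L)$ of $\cP$. By this vanishing, the sheaves $\pi_*L^n$ are locally free and commute with base change \cite{Hal}. So $\pi_*L$ and $\pi_*L^2$ form an admissible triple; call $R$ its conic algebra. The natural maps $R\to\bigoplus_n\pi_*L^n$ and $C\to\sProj R$ are isomorphisms on geometric fibers. Everything is flat over $S$, so they are isomorphisms.
\end{proof}

\subsection{Universal classes}
From now on $R$ and $(\Lambda,E,\phi)$ also denote the universal objects on $\cP$. The singular conics form the divisor $\cP_1=\{\det\phi=0\}$, which is smooth because $\phi$ has rank at least $2$. On its complement $\cP_0$ the map $\phi$ is an isomorphism, so $\cP_0=\cB\GL_2$. Put
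\[\lambda_i=c_i(\Lambda),\qquad\delta_1=[\cP_1]=c_1(E)-3\lambda_1,\]
\[N=\det E\otimes(\det\Lambda)^{-2},\qquad\nu=c_1(N)=\lambda_1+\delta_1.\]
By \eqref{eq:ci} and \eqref{eq:R}, the dualizing sheaf of the universal twisted conic is
\begin{equation}\label{eq:omega}
\omega=L^{-2}\otimes N.
\end{equation}

\section{Stable curves of genus two via conic algebras}\label{sec:curves}

In this Section we define $\cV$ and its closed substacks, and we prove part (b) of the Main Theorem (Theorem~\ref{thm:open}).

\subsection{Sextics and their zeros}\label{subsec:loci}
Let $\cV$ be the vector bundle $R_6\otimes N^{-2}$, of rank $7$. By \eqref{eq:omega}, a point of $\cV$ is a polarized twisted conic with a section $F$ of $L^2\otimes\omega^{-2}$. Let $\cZ\subset\cV|_{\cP_1}$ be the subbundle where $F$ vanishes at the node, that is, where the coefficient of $y^3$ is zero. Put $\cV^\circ=\cV\smallsetminus\cZ$.

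Let $\pi\colon\Cbar=\Proj R\to\cP$ be the coarse conic. It is flat and projective over $\cP$, and $\cO(2)$ is a line bundle on it. It agrees with the twisted conic along the smooth locus $\Csm=\{(x_0,x_1)\neq0\}$.

For $j=1,2,3$, let $\cW_j\subset\Csm\times_\cP\cV^\circ$ be the locus where $F$ vanishes to order at least $j$ at the marked point. On each affine line $x_i\ne0$, the elements of $R_6$ include all polynomials of degree at most $3$ in $y$. Hence $\cW_j$ is open in a subbundle of codimension $j$ of the pullback of $\cV$ to $\Csm$. Since $F$ does not vanish at the node, $\cW_j$ is closed in $\Cbar\times_\cP\cV^\circ$, and so it is projective over $\cV^\circ$. We write
\[f\colon\cW_3\longrightarrow\cV^\circ\]
for the projection, and $\cD^3$ for the closure of its image in $\cV$.

Let $p\colon\PP(E)\to\cP$ be the projection. The fibers of $R$ are reduced, so cubing defines a line subbundle $\cY=\cO_{\PP(E)}(-3)\otimes N^{-2}$ of $p^*\cV$. We write
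\[g\colon\cY\longrightarrow\cV\]
for the resulting projective morphism, and $\cD^{3,3}\subset\cD^3$ for its image.

\subsection{Canonical algebras}

\begin{thm}\label{thm:open}
We have $\Mbar\simeq\cV\smallsetminus(\cD^3\cup\cZ)$. The bundle $\Lambda$ pulls back to the Hodge bundle, and the divisor $\cP_1$ to $\Delta_1$.
\end{thm}

\begin{proof}
We use the classical list of the stable curves of genus two over an algebraically closed field (see for instance \cite[\S3]{Lar}). Those without a separating node are the curves $w^2=F(x_0,x_1)$, where $F$ is a sextic with no triple zero. The others are the unions of two Weierstrass cubics, smooth or nodal, glued at their origins.

Call a graded $\cO_S$-algebra \emph{good} if it has the form $\widetilde R=R\oplus(R\otimes N')$, where $R$ is a conic algebra, $N'$ is a line bundle placed in degree $3$, and the product is given by a map $F\colon N'^{\,2}\to R_6$ which on each geometric fiber has no triple zero and no zero at the node. Locally $\widetilde R=R[w]/(w^2-F)$. These data are determined by $\widetilde R$: the subalgebra $R$ is generated by $\widetilde R_1$ and $\widetilde R_2$, and $N'$ is the only complement of $R_3$ in $\widetilde R_3$ whose square lies in $R_6$.

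Let $X=\sProj\widetilde R$. Its stabilizers are trivial, because $x_0=x_1=0$ forces $y\ne0$ and $w\neq0$. Over a smooth conic, the fiber of $X$ is a curve of the first kind in the list. Over a singular conic it is the union of the Weierstrass cubics $w^2=F(x_0,0,y)$ and $w^2=F(0,x_1,y)$. Near their common origin $X$ is \'etale over the twisted conic, so it has local equation $x_0x_1=a$. Thus $X\to S$ is a stable curve of genus two, and $\Delta_1$ is cut out on $S$ by $a$. Every curve in the list is obtained in this way.

By \eqref{eq:ci} we have $\omega_{X/S}\simeq\cO(1)\otimes N\otimes N'^{\,-1}$. An object of $\cV\smallsetminus(\cD^3\cup\cZ)$ is a good algebra with an isomorphism $N'\simeq N$, or equivalently with an isomorphism $\cO(1)\simeq\omega_{X/S}$. The latter identifies $\widetilde R$ with the canonical algebra of $X$, and $\Lambda$ with the Hodge bundle. Conversely, a stable curve is the $\sProj$ of its canonical algebra, with $\cO(1)=\omega_{X/S}$. So it only remains to show that the canonical algebra $\widetilde R$ of any family in $\Mbar$ is good.

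Its graded pieces are locally free and commute with base change, and we have just seen that its geometric fibers are good. Hence $\widetilde R_1$ and $\widetilde R_2$ form an admissible triple, and \eqref{eq:R} gives a conic algebra $R$ with a map $R\to\widetilde R$. Let $w$ be a local generator of a complement of the subbundle $R_3\subset\widetilde R_3$. Then $R\oplus Rw\to\widetilde R$ is an isomorphism, since it is one on the fibers. Completing the square we get $w^2\in R_6$. By uniqueness the lines $\cO_Sw$ glue to the required $N'$.
\end{proof}

\section{The integral Chow ring of $\cP$}\label{sec:chowP}

In this Section we compute the Chow ring of $\cP_1$, and deduce part (a) of the Main Theorem (Proposition~\ref{prop:P}).

\subsection{The divisor of singular conics}
On $\cP_1$ we have the line bundles $J=\ker\phi$ and $K=\coker\phi$, locally generated by $x_0x_1$ and $y$. Put $\kappa=c_1(J)$ and $\xi=\kappa-\lambda_1$. Since $\delta_1=c_1(K)-\kappa$, we have $c_1(K)=\nu+\xi$.

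Let $T=\Gm^3$ act on $R(0)$ by scaling $x_0,x_1,y$. Let $\Gamma$ be the group generated by $T$ and the exchange of $x_0$ and $x_1$. It is the group of automorphisms of $R(0)$ that preserve the line spanned by $y$. Hence $\cB\Gamma\to\cP_1$ is the affine bundle of splittings of $E\to K$.

\begin{prop}\label{prop:P1}
We have
\[\CH^*(\cP_1)=\CH^*(\cB\Gamma)=A[\xi]/(2\xi,\ \xi(\xi+\lambda_1))=A\oplus(A/2)\,\xi.\]
\end{prop}

\begin{proof}
On $\cB\Gamma$ we have $E=(\Sym^2\Lambda/J)\oplus K$. So an object of $\cB\Gamma$ consists of $\Lambda$, $K$ and a nondegenerate line $J\subset\Sym^2\Lambda$. In other words, over $\cB(\GL_2\times\Gm)$ the stack $\cB\Gamma$ is the complement of the Veronese embedding $\PP(\Lambda)\to\PP(\Sym^2\Lambda)$, $\ell\mapsto\ell^2$.

The graph of this embedding is the zero locus of $J\to\Sym^2\Lambda/\ell^2$. With $h=c_1(\Lambda/\ell)$, its class is $(\lambda_1-\kappa)(2h-\kappa)=\xi\kappa-2\xi h$. Multiply by the module generators $1$ and $\lambda_1-h$ of $\CH^*(\PP(\Lambda))$ and push forward. Since $h(\lambda_1-h)=\lambda_2$, we obtain $-2\xi$ and $-\xi\kappa$. The projective bundle relation $\xi(\kappa^2-2\lambda_1\kappa+4\lambda_2)$ lies in the ideal that these generate.
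\end{proof}

Let $\alpha,\beta\in\CH^1(\cB T)$ be the weights of $x_0,x_1$. On $\cB T$ we have $\lambda_1=\kappa=\alpha+\beta$ and $\lambda_2=\alpha\beta$; so $\xi=0$, and the weight of $y$ is $\nu$. In particular $A$ embeds in $\CH^*(\cB T)=\ZZ[\alpha,\beta,\nu]$.

\subsection{Adding the smooth conics}
Let $i\colon\cP_1\to\cP$ be the inclusion, and put $\eta=i_*\xi$.

\begin{prop}\label{prop:P}
The map $i^*$ is injective, and
\[\CH^*(\cP)=A[\eta]/(2\eta,\ \eta(\lambda_1\delta_1+\eta))=A\oplus(A/2)\,\eta.\]
\end{prop}

\begin{proof}
We have $\CH^*(\cP_0)=\ZZ[\lambda_1,\lambda_2]$ and $i_*1=\delta_1$. By excision, $\CH^*(\cP)$ is spanned over $A$ by $1$ and $\eta$, and $2\eta=0$. For $u,v\in A$, the class $i^*(u+v\eta)=u+v\delta_1\xi$ vanishes only if $u=0$ and $v\in2A$. This proves both the injectivity and the decomposition. Finally $\eta^2=i_*(\delta_1\xi^2)=-\lambda_1\delta_1\eta$.
\end{proof}

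\section{Relations in the Chow ring of $\Mbar$: excision}\label{sec:relations}

We identify $\CH^*(\cV)$ with $\CH^*(\cP)$. In this Section we excise $\cZ$ (Proposition~\ref{prop:Z}), and reduce the excision of $\cD^3$ to the study of $f_*$ and $g_*$ (Proposition~\ref{prop:lift}).

\subsection{Cycles supported on $\cZ$}

\begin{prop}\label{prop:Z}
We have $[\cZ]=\delta_1\nu+\eta$ and $I_\cZ=([\cZ],\delta_1\eta)$. Hence
\[\CH^*(\cV^\circ)=A/(2\delta_1\nu,\ \delta_1^2\nu).\]
The torsion of this ring is the ideal $(\delta_1\nu)$, and a torsion class which is divisible by $2$ is zero.
\end{prop}

\begin{proof}
The stack $\cZ$ is the kernel of the surjection $\cV|_{\cP_1}\to K^3\otimes N^{-2}$. So its class in $\cV|_{\cP_1}$ is $3(\nu+\xi)-2\nu=\nu+\xi$, and its Chow ring is spanned over $A$ by $1$ and $\xi$. Therefore $I_\cZ$ is spanned over $A$ by
\[i_*(\nu+\xi)=\delta_1\nu+\eta\qquad\text{and}\qquad i_*\bigl(\xi(\nu+\xi)\bigr)=i_*(\delta_1\xi)=\delta_1\eta.\]
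Eliminating $\eta$ from $A\oplus(A/2)\eta$ gives the presentation. The ideal $(\delta_1\nu)$ is killed by $2$, and $A/(\delta_1\nu)$ is torsion free. If $2u$ is torsion, then so is $u$; hence $2u=0$.
\end{proof}

\subsection{Cycles supported on $\cD^3$}
On $\Csm$ put $h=c_1(L)$. There $L$ is a quotient of $\Lambda$, so $h$ and $\lambda_1-h$ are Chern roots of $\Lambda$. Define $\zeta=f_*(\lambda_1-h)$. We also write $\zeta$ for any lift of this class to $\cV$, and we restrict classes in $\im g_*$ to $\cV^\circ$ without changing notation.

\begin{prop}\label{prop:lift}
The kernel of $\CH^*(\cV^\circ)\to\CH^*(\Mbar)$ is spanned by classes $u$, each of which satisfies one of the following:
\begin{enumerate}[\upshape(i)]
\item $u\in\im f_*$;
\item $2u\in\im f_*$ and $u\in\im g_*$;
\item $5u\in\im f_*$ and $\cha k=5$.
\end{enumerate}
Moreover, $\im f_*$ is the ideal $([\cD^3],\zeta)$.
\end{prop}

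\begin{proof}
Replace the stacks by their approximations as in \cite{EG}. The kernel is spanned by the classes $u$ of subvarieties of $\cD^3\cap\cV^\circ$. The generic point of such a subvariety gives a conic algebra over a field $k'$, and an element $F$ with a triple zero over $\overline{k'}$. If this point lifts to $\cW_3$ over an extension of degree $d$, then the closure of the lift shows that $du\in\im f_*$. The same applies to $\cY$ and $g$.

Suppose that the conic is smooth, so that $F$ is a binary sextic over $k'$. If $F=0$, any rational point gives a lift, and we are in case (i). Otherwise, let $P$ be an irreducible factor of $F$ vanishing at a triple zero. If $P$ is inseparable, then $\deg P=\cha k=5$, and we are in case (iii). If $P$ is separable, then $P^3$ divides $F$. Either $P$ is linear, which is case (i), or $P$ is quadratic and $F=cP^3$, which is case (ii).

Suppose that the conic is singular, so that $R=k'[x_0,x_1,y]/(q)$ by \eqref{eq:q}. The coefficient $c$ of $y^3$ in $F$ is nonzero. After translating $y$ we have $F=cy^3+f_4y+f_6$, where $f_4,f_6$ are forms in $x_0,x_1$. On a geometric component, $F$ has a triple zero exactly when $f_4$ and $f_6$ vanish there, and the zero is then $y=0$. The scheme $\{y=0\}$ is \'etale of degree $2$ over $k'$. If only one of its geometric points is a triple zero, that point is rational, and we are in case (i). If both are, then $F=cy^3$, and we are in case (ii).

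The general point of $\cD^3$ has a single triple zero, of order exactly three, and we have seen that this zero is rational. So $f$ is birational onto its image, and $f_*1=[\cD^3]$. It remains to show that $1$ and $h$ span $\CH^*(\cW_3)$ over $\CH^*(\cV^\circ)$.

By \eqref{eq:R}, a point of $\Csm$ is an admissible triple together with a line bundle quotient $e\colon\Lambda\to L$ and a surjection $\psi\colon E\to L^2$ such that $\psi\phi=\Sym^2e$. Choose first $e$, then $\psi$, then $\phi$, and finally $F$. The first choice gives a $\PP^1$-bundle over $\cB(\GL_2\times\GL_3)$, with module generators $1$ and $h$. Each later choice gives an open substack of an affine bundle, so it induces a surjection of Chow rings.
\end{proof}

\section{Computation of the relations}\label{sec:final}

In this Section we compute $\im f_*$, bound $\im g_*$, and finish the proof of the Main Theorem (Theorems \ref{thm:main} and \ref{thm:five}).

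\subsection{One triple zero}

\begin{prop}\label{prop:f}
In $\CH^*(\cV^\circ)$ we have $[\cD^3]=24\lambda_1^2-48\lambda_2$ and $\zeta=20\lambda_1\lambda_2-4\delta_1\lambda_2$. Hence $\CH^*(\cV^\circ)/\im f_*=A/I$.
\end{prop}

\begin{proof}
Inside $\cW_j$, the divisor $\cW_{j+1}$ is cut out by the term of order $j$ of $F$, which is a section of $L^6\otimes N^{-2}\otimes\omega^j$. By \eqref{eq:omega}, the class of $\cW_3$ in $\cW_1$ is therefore $(4h-\nu)\cdot2h$. Pushing forward from $\cW_1$, we see that $[\cD^3]$ and $\zeta$ are divisible by $2$. So are their claimed values. By Proposition~\ref{prop:Z}, it is enough to prove the two formulas modulo torsion.

Let $H=c_1(\cO(2))$ on $\Cbar$; it restricts to $2h$ on $\Csm$. For $G\in A[H]$ and $c\in A$ we claim that, modulo torsion,
\begin{equation}\label{eq:push}
\pi_*\bigl((H-\nu)G(H)+c\bigr)\equiv G(2\alpha)+G(2\beta).
\end{equation}
By Proposition~\ref{prop:P} this can be checked over $\cB T$, where the conic is $x_0x_1=0$. There $H-\nu$ is the class of the divisor $y=0$, which consists of two reduced points. At these points $\cO(2)$ is generated by $x_0^2$ and by $x_1^2$, so $H$ restricts to $2\alpha$ and to $2\beta$. Since $\pi_*1=0$, the claim follows.

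The divisor $\cW_1\subset\Cbar\times_\cP\cV^\circ$ has class $3H-2\nu$. Thus
\[[\cW_3]=H(2H-\nu)(3H-2\nu)=(H-\nu)Q(H)+\nu^3,\qquad Q(H)=6H^2-\nu H+\nu^2.\]
Applying \eqref{eq:push} to $[\cW_3]$ and to $(2\lambda_1-H)[\cW_3]$, we get
\begin{align*}
[\cD^3]&\equiv Q(2\alpha)+Q(2\beta)=24\lambda_1^2-48\lambda_2+2\delta_1\nu,\\
2\zeta&\equiv2\beta\,Q(2\alpha)+2\alpha\,Q(2\beta)-2\nu^3=2(20\lambda_1\lambda_2-4\delta_1\lambda_2)-2\delta_1\nu^2.
\end{align*}
As $2\delta_1\nu=0$, this proves the formulas.
\end{proof}

Modulo $I$, in any multiple of $4\lambda_2$ we may replace $\delta_1$ by $5\lambda_1$, and so $\nu$ by $6\lambda_1$. Doing this in $4\lambda_2\delta_1\nu\in I$, we find
\begin{equation}\label{eq:120}
120\lambda_1^2\lambda_2\in I.
\end{equation}

\subsection{Two triple zeros}

\begin{prop}\label{prop:g}
Every class in $\im g_*$ is a multiple of $\theta=4\lambda_2(16\lambda_2-4\lambda_1\nu+\nu^2)$, and $3\theta\in I$.
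\end{prop}

\begin{proof}
The classes in $\im g_*$ have the form $p_*\bigl(v\cdot c_6(p^*\cV/\cY)\bigr)$, with $v\in\CH^*(\PP(E))$. We restrict them to $\cB\Gamma$. There $\cV=V_0\oplus V_1\oplus V_2$, where the summands are the twists by $N^{-2}$ of
\[\langle x_0^6,\ x_1^6,\ y^3\rangle,\qquad\langle x_0^2y^2,\ x_1^2y^2\rangle,\qquad\langle x_0^4y,\ x_1^4y\rangle.\]
The first component of $(rx_0^2+sx_1^2+ty)^3$ is $r^3x_0^6+s^3x_1^6+t^3y^3$. So $\cY$ projects isomorphically onto a subbundle of $p^*V_0$, and
\[c_6(p^*\cV/\cY)=c_2(V_1)\,c_2(V_2)\,c_2(p^*V_0/\cY).\]

Now $V_1=(\Sym^2\Lambda/J)\otimes K^2\otimes N^{-2}$, and $c_1(K^2\otimes N^{-2})=2\xi=0$. From $\xi\kappa=0$ we get $(1+\kappa)(1-\xi)=1+\lambda_1$, and hence
\[c(V_1)=\frac{(1+2\lambda_1+4\lambda_2)(1+\lambda_1)}{1+\kappa}=(1+2\lambda_1+4\lambda_2)(1-\xi).\]
Thus $c_2(V_1)=4\lambda_2$. This class kills $\xi$, so we need $c_2(V_2)$ only modulo $\xi$, that is, on $\cB T$. There it equals $(4\alpha-\nu)(4\beta-\nu)$. Therefore $c_2(V_1)c_2(V_2)=\theta$, and our classes restrict to elements of $\theta\cdot\CH^*(\cB\Gamma)=\theta A$. By the injectivity in Proposition~\ref{prop:P}, they lie in $\theta A$.

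Finally, modulo $I$ we have $3\theta\equiv192\lambda_2^2+144\lambda_1^2\lambda_2\equiv240\lambda_1^2\lambda_2$, which is zero by \eqref{eq:120}.
\end{proof}

\begin{thm}\label{thm:main}
The surjection $A/I\to\CH^*(\Mbar)$ is an isomorphism if $\cha k\neq5$. If $\cha k=5$, its kernel is killed by $5$.
\end{thm}

\begin{proof}
Consider the images in $A/I$ of the classes $u$ of Proposition~\ref{prop:lift}. In case (i) the image is zero. In case (ii) it is killed by $2$, and also by $3$ thanks to Proposition~\ref{prop:g}; so it is zero. In case (iii) it is killed by $5$.
\end{proof}

With Propositions \ref{prop:Z}, \ref{prop:lift} and \ref{prop:f}, this also proves part (c) of the Main Theorem. The class $[\cD^{3,3}]$ vanishes on $\Mbar$, so it lies in the ideal of the other generators.

\begin{rmk}\label{rmk:Z}
In part (c) one cannot replace $I_\cZ$ by $[\cZ]$, whichever lift of $\zeta$ is chosen. In degree $3$, the ring $\CH^*(\cV)/([\cZ],[\cD^3])$ agrees with $A/(2\delta_1\nu,24\lambda_1^2-48\lambda_2)$. Here $\delta_1^2\nu$ has order $2$, as one sees modulo $2$, while $20\lambda_1\lambda_2-4\delta_1\lambda_2$ has infinite order, as one sees by setting $\delta_1=0$ and $\lambda_2=\lambda_1^2/2$. So the remaining relations of degree $3$ do not form a cyclic group.
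\end{rmk}

\subsection{Characteristic five}

\begin{thm}\label{thm:five}
The $5$-primary torsion of $A/I$ is the nonzero ideal $(48\lambda_2^2)$. If $\cha k=5$, this ideal is the kernel of $A/I\to\CH^*(\Mbar)$.
\end{thm}

\begin{proof}
After localizing at $5$ we have $\lambda_2=\lambda_1^2/2$, and
\[(A/I)\otimes\ZZ_{(5)}=\ZZ_{(5)}[\lambda_1,\delta_1]/\bigl(\delta_1(\lambda_1+\delta_1),\ \lambda_1^2(5\lambda_1-\delta_1)\bigr).\]
Modulo the first relation, the part of degree $n\geq1$ is free on $\lambda_1^n$ and $\lambda_1^{n-1}\delta_1$. The second relation gives $\lambda_1^{n-1}\delta_1=5\lambda_1^n$ for $n\geq3$, and also $6\lambda_1^{n-1}\delta_1=0$ for $n\geq4$. So there is no torsion in degrees at most $3$. In each degree $n\geq4$ the group is $\ZZ/5$, generated by $\lambda_1^n$, and the multiples of $\delta_1$ vanish. The class $48\lambda_2^2=24\lambda_1^2\lambda_2$ of $A/I$ is killed by $5$, by \eqref{eq:120}, and it localizes to $12\lambda_1^4$. This proves the first statement.

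Let $\cha k=5$. By Theorem~\ref{thm:main} the kernel is contained in $(48\lambda_2^2)$. To get equality it suffices to find a nonzero element of degree $4$ in the kernel.

Over $\cP_0=\cB\GL_2$ we have $\cV=\Sym^6\Lambda\otimes(\det\Lambda)^{-2}$. Write $F=\sum F_jx_0^jx_1^{6-j}$. For the diagonal torus of $\GL_2$, with $x_0,x_1$ again of weights $\alpha,\beta$, the $j$-th summand has weight $w_j=(j-2)\alpha+(4-j)\beta$. In characteristic $5$, the sextics of the form $\ell^5m$, with $\ell$ and $m$ linear, make up the reduced complete intersection
\[F_2=F_3=F_4=F_0F_6-F_1F_5=0.\]
Its class is
\[w_2w_3w_4(w_0+w_6)=2\beta\cdot\lambda_1\cdot2\alpha\cdot2\lambda_1=8\lambda_1^2\lambda_2.\]
The closure of this locus lies in $\cD^3$, so its class belongs to the kernel. This class is congruent to $8\lambda_1^2\lambda_2$ modulo $\delta_1$, so it localizes to $4\lambda_1^4\neq0$.
\end{proof}

In characteristic $5$ the ring $\CH^*(\Mbar)$ thus has no $5$-torsion, and is not isomorphic to $A/I$. This completes the proof of the Main Theorem.

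\end{document}
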